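\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\f}{f}

\title{A Short Proof of the Forest Number Bound\\ on Rainbow Connection Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rainbow connection number} $\rc(G)$ of a connected graph $G$ is the least number of edge colors with which every two vertices can be joined by a path that repeats no color. The \emph{forest number} $\f(G)$ is the largest order of an induced forest in $G$. Chandran, Issac, Lauri and van Leeuwen proved that $\rc(G)\le \f(G)+2$ by a long case analysis. We give a self-contained proof of about one page, by induction on the number of vertices. It shows slightly more: $\rc(G)\le \f(G-v)+2$ for every vertex $v$.
\end{abstract}

\section{Introduction}
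All graphs in this paper are finite and simple. Given an edge-coloring of a graph $G$, call a path \emph{rainbow} if its edges have distinct colors. The coloring is a {\bf rainbow coloring} if every two vertices are joined by a rainbow path. For connected $G$, the {\bf rainbow connection number} $\rc(G)$, defined by Chartrand et al.~\cite{CJMZ}, is the least number of colors in a rainbow coloring.

A rainbow spanning tree shows that $\rc(G)\le |V(G)|-1$. Many better bounds come from coloring a suitable dominating subgraph first and spending a few more colors on the rest of the graph~\cite{CLRTY,KY,CDRV}. In this way, Chandran, Das, Rajendraprasad and Varma~\cite{CDRV} obtained $\rc(G)\le\gamma_c(G)+2$ for graphs of minimum degree at least two, where $\gamma_c$ is the connected domination number. Dong and Li~\cite{DL} bounded $\rc(G)$ in terms of the independence number, by growing a connected dominating set greedily together with an independent set.

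Our subject is the {\bf forest number} $\f(G)$, the largest number of vertices in an induced forest of $G$. Chandran, Issac, Lauri and van Leeuwen proved the following.

\begin{theorem}[\cite{CILL}]\label{thm:main}
If $G$ is connected, then $\rc(G)\le \f(G)+2$.
\end{theorem}

Their proof is the only earlier one that we know of. It contracts the trees of a maximum induced forest with the fewest components, and selects a lexicographically extremal spanning tree of the resulting graph. It then applies twelve coloring rules and eleven path rules while maintaining four invariants. We replace this by one induction with a single rule for reusing colors, and we assume no earlier results. The argument gives
\begin{equation}\label{eq:strong}
\rc(G)\le \f(G-v)+2\qquad\text{for every } v\in V(G).
\end{equation}

\subsection{Overview of the Techniques}
We take a maximal induced tree $T$ and delete it together with its neighbors. What remains is grouped into branches, each hanging from one neighbor of $T$. The branches are colored by induction with disjoint palettes, and $T$ is made rainbow. The main task is to attach the branches to $T$ within the color budget. Only the first branch is attached with a new color. Every later branch has two edges to $T$. One of them borrows a color from the preceding branch, and is used by paths coming from anywhere else. The other serves only the paths from the preceding branch. These all cross $T$ along one fixed route, so this edge can borrow the color of an edge of $T$ off that route.

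Several ingredients come from~\cite{CILL}: maximality provides two neighbors in a tree, each tree pays for one color beyond those of its own edges, and a color may be borrowed from an avoided tree edge (their Take~2) or from an unvisited branch (their Coloring Rule~3). The final extension by two colors, Lemma~\ref{lem:extend} below, is also known; see~\cite{CDRV,CILL}. Building the dominating subgraph together with the set that pays for its colors is in the spirit of~\cite{DL}.

What is new is the rooted statement in Lemma~\ref{lem:main} and the linear order in which the branches borrow colors. Each tree is grown from the end of the edge that enters it, so the order has a first branch that needs to borrow nothing. As a result, the coloring has no special cases for small trees or for few branches, and no exchange arguments are needed.

\subsection{Preliminaries}
We write $T_{xy}$ for the path from $x$ to $y$ in a tree $T$. A subgraph $H$ of $G$, not necessarily induced, is {\bf 2-dominating} if every vertex of $G$ outside $H$ has at least two neighbors in $V(H)$. The one-vertex graph has rainbow connection number $0$, and the graph with no vertices has forest number $0$.

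\section{Proof of Theorem~\ref{thm:main}}
We first show that it suffices to color a 2-dominating subgraph $H$, and then construct $H$.

\subsection{Step 1: $\rc(G)\le\rc(H)+2$}

\begin{lemma}\label{lem:extend}
If $H$ is a connected 2-dominating subgraph of $G$, then $\rc(G)\le\rc(H)+2$.
\end{lemma}
\begin{proof}
Take a rainbow coloring of $H$ with $\rc(H)$ colors, and two new colors, red and blue. Give each vertex outside $H$ one red and one blue edge to $H$, and color all remaining edges red. To join distinct vertices $x$ and $y$, enter $H$ by a red edge if $x\notin V(H)$, follow a rainbow path in $H$, and leave by a blue edge if $y\notin V(H)$.\qed
\end{proof}

\subsection{Step 2: $\rc(H)\le\f(G-v)$}

\begin{lemma}\label{lem:main}
For every connected graph $G$ and every $v\in V(G)$, there is a connected 2-dominating subgraph $H$ of $G$ with $v\in V(H)$ and $\rc(H)\le \f(G-v)$.
\end{lemma}
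\begin{proof}
We use induction on $|V(G)|$. If $v$ is the only vertex, take $H=G$. Otherwise put $p_0:=v$, pick a neighbor $b_0$ of $p_0$, and let $T$ be an inclusion-maximal induced tree of $G-p_0$ containing $b_0$. Let $N$ be the set of vertices of $G$ outside $T$ that have a neighbor in $T$. Then $p_0\in N$. Every other vertex of $N$ has at least two neighbors in $T$, since otherwise it could be added to $T$.

\medskip\noindent{\bf The branches.}
As $G$ is connected, each component of $G-(V(T)\cup N)$ has a neighbor in $N$. Assign the component to one such neighbor. Let $p_1,\dots,p_q$, where $q\ge0$, be the vertices of $N\setminus\{p_0\}$ that receive at least one component. For $0\le i\le q$, let $G_i$ be the subgraph induced by $p_i$ and the components assigned to it. The graphs $G_i$ are connected, and are disjoint from each other and from $T$. By induction, $G_i$ has a connected 2-dominating subgraph $H_i$ containing $p_i$ with $\rc(H_i)\le\f(G_i-p_i)$.

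No edge of $G$ joins two of the graphs $T,\,G_0-p_0,\dots,G_q-p_q$. Hence $T$, together with a maximum induced forest of each $G_i-p_i$, is an induced forest of $G-v$. This gives
\begin{equation}\label{eq:budget}
|V(T)|+\sum_{i=0}^{q}\f(G_i-p_i)\le \f(G-v).
\end{equation}

\noindent{\bf The subgraph $H$.}
For $j=1,\dots,q$ in turn, pick two distinct neighbors $a_j,b_j$ of $p_j$ in $T$, named so that $a_j$ is at least as close to $b_{j-1}$ in $T$ as $b_j$ is. Let $e_j$ be any edge of $T$ incident with $b_j$. The path $T_{b_{j-1}a_j}$ does not contain $b_j$, so
\begin{equation}\label{eq:avoid}
e_j\notin E(T_{b_{j-1}a_j}).
\end{equation}
Let $H$ consist of $T,H_0,\dots,H_q$, the edge $p_0b_0$, and the edges $p_ja_j$ and $p_jb_j$ for $1\le j\le q$. It is connected and contains $v$. A vertex outside $H$ lies either in some $G_i$, and then has two neighbors in $H_i$, or in $N\setminus\{p_0\}$, and then has two neighbors in $T$. Thus $H$ is 2-dominating.

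\medskip\noindent{\bf The coloring.}
Take pairwise disjoint palettes $C_0,\dots,C_q$ with $|C_i|=\f(G_i-p_i)$, and give each $H_i$ a rainbow coloring from $C_i$. Give the $|V(T)|$ edges in $E(T)\cup\{p_0b_0\}$ distinct new colors, and let $c_0$ be the color of $p_0b_0$. For $1\le i\le q$ choose any $c_i\in C_i$, which is possible because $G_i-p_i$ is nonempty. Finally, for $1\le j\le q$,
\begin{center}
give $p_jb_j$ the color $c_{j-1}$, and give $p_ja_j$ the color of $e_j$.
\end{center}
By~\eqref{eq:budget}, at most $\f(G-v)$ colors are used.

\medskip\noindent{\bf The rainbow paths.}
Two vertices of $T$, or of the same $H_i$, are already joined by a rainbow path. It remains to join $x\in V(H_i)$ to a vertex $y$ that lies in $T$ or in some $H_j$ with $j>i$.

From $x$, follow a rainbow path in $H_i$ to $p_i$ and then the edge $p_ib_i$, whose color is not in $C_i$. This is a rainbow path to $b_i$ with all its colors in $\{c_0\}\cup C_0\cup\dots\cup C_i$. Continue from $b_i$ as follows.
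\begin{itemize}
\item If $y\in V(T)$, follow $T_{b_iy}$.
\item If $y\in V(H_j)$ with $j\ge i+2$, follow $T_{b_ib_j}$, the edge $b_jp_j$, and a rainbow path in $H_j$ to $y$. The color of $b_jp_j$ lies in $C_{j-1}$, so it occurs in neither $T$ nor $H_j$.
\item If $y\in V(H_j)$ with $j=i+1$, follow $T_{b_ia_j}$, the edge $a_jp_j$, and a rainbow path in $H_j$ to $y$. The edge $a_jp_j$ has the color of $e_j$, which is not on $T_{b_ia_j}$ by~\eqref{eq:avoid}.
\end{itemize}
In each case the continuation is a rainbow path that avoids $H_i$ and uses only colors of $T$ and of $C_{i+1},\dots,C_q$. So the whole path from $x$ to $y$ is rainbow.\qed
\end{proof}

For any vertex $v$, Lemmas~\ref{lem:extend} and~\ref{lem:main} now give
\[
\rc(G)\le\rc(H)+2\le\f(G-v)+2\le\f(G)+2,
\]
which proves~\eqref{eq:strong} and Theorem~\ref{thm:main}.

\section{Conclusions}
The proof also gives a polynomial-time algorithm, since a maximum induced forest never has to be found. The trees chosen throughout the recursion form an induced forest $F$. If each $|C_i|$ is taken to be the number of vertices of $F$ in $G_i-p_i$, the same construction produces a rainbow coloring of $G$ with at most $|V(F)|+2$ colors.

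It is conjectured in~\cite{CILL} that $\rc(G)\le\f(G)-1$, a bound that trees attain. We do not settle this conjecture. Inequality~\eqref{eq:strong} does give $\rc(G)\le\f(G)+1$ whenever some vertex belongs to every maximum induced forest, and in particular whenever some vertex lies on no cycle.

\end{document}
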